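\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Wo}{W^{1,p}_0(\Omega)}
\newcommand{\Wl}{W^{1,p}_{\rm loc}(\Omega)}
\newcommand{\Wd}{W^{-1,p'}(\Omega)}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1 step.}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\smallskip}

\title[Exact solvability of a problem singular at $u=0$]{The exact solvability condition for a quasilinear elliptic problem with a strong singularity at $u=0$}
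\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonnegative solutions of $-\operatorname{div}a(x,Du)=F(x,u)\mu$ which vanish on the boundary of an arbitrary bounded open set. The operator is strictly monotone with growth of order $p\in\,]1,\infty[$, the measure $\mu$ is diffuse, and $F$ may change sign and blow up at any rate at $s=0$. We introduce a splitting condition on $F$, which allows nonintegrable data. It implies existence and stability without any monotonicity of $F$. When $F$ is nonincreasing in $s$ it is also necessary for existence, and uniqueness holds with no other assumption on $F$. In particular we find all the bounds $F\le h(x)/\Gamma(s)$ under which the theorem of Giachetti, Mart\'inez-Aparicio and Murat remains true.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\head{Position of the problem}

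This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
u\ge0&\text{in }\Omega,\\
-\operatorname{div}a(x,Du)=F(x,u)\,\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $F(x,s)$ may tend to $+\infty$ arbitrarily fast as $s\to0$.

D.~Giachetti, P.J.~Mart\'inez-Aparicio and F.~Murat \cite{GMM} treated the case where $a(x,\xi)=A(x)\xi$, $\mu=dx$ and
\begin{equation}\label{old}
0\le F(x,s)\le \frac{h(x)}{\Gamma(s)},\qquad h\in L^{(2^*)'}(\Omega),
\end{equation}
with $\Gamma$ increasing. Their solutions are defined by transposition, and the boundary condition reads $(u-k)^+\in H^1_0(\Omega)$ for all $k>0$. They proved existence, stability and, for nonincreasing $F$, uniqueness. Our aim is to replace \eqref{old} by a condition which is necessary as well as sufficient, and to do so for general monotone operators.

\head{Main results of the present paper}

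Let $W\sigma$ denote the least nonnegative solution of $-\operatorname{div}a(x,Dw)=\sigma$. Our {\it splitting condition} asks that, for every $k>0$,
\[
F(x,s)\le f(x)+g(x)\qquad\text{whenever } s\ge k+W\nu(x),
\]
for some finite diffuse measure $\nu$, some $f\in L^1(\mu)$ and some $g$ with $W(g\mu)\le k$. Under the standing assumptions of Section~\ref{s:ass} we prove the following.

\begin{itemize}
\item The splitting condition implies existence and stability. For nonincreasing $F$ it is equivalent to existence. For general $F$, existence is characterized by means of supersolutions, and there is then a least solution (Theorems~\ref{t:ex} and~\ref{t:st}).
\item Uniqueness holds for every nonincreasing $F$, with no condition of sign, growth, continuity or summability (Theorem~\ref{t:un}).
\item We characterize the pairs $(h,\Gamma)$ for which the theorem of \cite{GMM} holds (Corollary~\ref{c:h}). In the setting of \cite{GMM}, it holds for all $\Gamma$ if and only if the Green potential $w$ of $h$ is finite almost everywhere and
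\[
\int_\Omega h\,(w-k)^+<+\infty\qquad\forall k>0 .
\]
\item For data governed by the distance to the boundary, the criterion is a Dini condition which is the same for all operators of a given order (Theorem~\ref{t:dini}). For general data it depends on the operator, already for linear equations in the disc (Proposition~\ref{p:op}).
\end{itemize}

\head{Literature}

We refer to \cite{CRT,LM} for classical solutions, to \cite{BO,OrP} for integrable and measure data, and to the survey \cite{OPs}. The formulation of the boundary condition through $(u-k)^+$ is used in \cite{CD} and, for the $p$-Laplacian, in \cite{CST}.

The closest work is that of J.~Casado-D\'iaz and F.~Murat \cite{CM}. They obtained existence, stability and uniqueness results for quasilinear operators and sign-changing right-hand sides with an arbitrary singularity, under global summability assumptions on the data. For finite measure data, uniqueness is proved in \cite{OP} for linear operators in a smooth setting. It is proved in \cite{DDO} for nonlinear operators and diffuse measures when the singularity is at most of order $1/s$.

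Some necessary and sufficient conditions are known for homogeneous operators and special classes of solutions. Solutions in $\Wo$ for power nonlinearities are characterized in \cite{SZ,Ha1,EOV}. T.~Hara \cite{Ha1}, extending \cite{MZ}, also characterized the existence of solutions continuous up to the boundary when $F=F(s)$ is smooth and nonincreasing. We borrow from \cite{Ha1} the construction of $W\sigma$ for infinite measures. The Dini condition goes back to S.~Taliaferro \cite{Ta} in dimension one. Barriers for data of Dini type are built in \cite{Ha2} for homogeneous operators, under a thickness condition on the complement of $\Omega$ weaker than ours.

\head{Contributions of the present paper}

The criterion given here needs no homogeneity, strong monotonicity or variational structure of the operator, and no product structure of $F$. It relies on two results. The first is a comparison principle for functions whose energy may be infinite both near $u=0$ and near $u=\infty$ (Proposition~\ref{p:comp}). The second replaces the additivity of potentials, which is lost for nonlinear operators: adding a finite measure to a measure with bounded potential multiplies the potential at most by a structural constant, up to a function vanishing on the boundary (Proposition~\ref{p:pert}).

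The estimate of $\varphi DT_k(u)$ and the control of $F(x,u)$ on $\{u\le\delta\}$ are ideas of \cite{GMM}. Large values of $u$ are handled by truncation, as in the $L^1$ theory \cite{B6}. We do not treat measures charging sets of zero capacity, nor the sign-changing solutions studied in \cite{CM}.

\section{Assumptions}\label{s:ass}

Let $\Omega$ be a nonempty bounded open subset of $\mathbb R^N$, $N\ge1$, and let $1<p<\infty$. The Carath\'eodory field $a$ satisfies, for some $\alpha,\beta>0$ and $0\le b\in L^p(\Omega)$,
\begin{equation}\label{a}
\begin{cases}
a(x,\xi)\xi\ge\alpha|\xi|^p,\qquad |a(x,\xi)|\le\beta(|\xi|+b(x))^{p-1},\\
(a(x,\xi)-a(x,\eta))(\xi-\eta)>0\quad\text{if }\xi\ne\eta .
\end{cases}
\end{equation}
In particular $a(x,0)=0$. We denote by $\M$ the set of nonnegative, locally finite Borel measures on $\Omega$ which vanish on sets of zero $p$-capacity, and we fix $\mu\in\M$. These assumptions hold throughout.

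For existence and stability we assume that $F:\Omega\times[0,\infty[\,\to\,]-\infty,+\infty]$ satisfies
\begin{equation}\label{F1}
\begin{cases}
F\text{ is Borel in $x$ and continuous in $s$},\qquad F(x,0)\ge0,\\
F(x,s)\ge-\ell(x)\quad\text{for some }0\le\ell\in L^1(\mu),
\end{cases}
\end{equation}
and that, for some $\theta$ in the class $\T_0$ defined below,
\begin{equation}\label{F2}
\chi_{\{\theta\le m\}}\sup_{\delta\le s\le m}F^+(\cdot,s)\in L^1_{\rm loc}(\mu)\qquad\forall\,0<\delta<m .
\end{equation}
The basic case of \eqref{F2} is $\theta=0$. This local assumption is automatic in Corollary~\ref{c:h}, but cannot be removed in general (Remark~\ref{r:F2}).

\subsection{Notation}

For $s\ge0$ and $k>0$ let
\[
T_k(s)=\min(s,k),\qquad G_k(s)=(s-k)^+,\qquad Z_k(s)=\min\big(1,(2-s/k)^+\big).
\]
We write $a(Du)$ for $a(x,Du)$ and $\A u$ for $-\operatorname{div}a(Du)$. Unless otherwise indicated, integrals are over $\Omega$ and with respect to $dx$. Sobolev functions are identified with quasicontinuous Borel representatives, so an inequality between them which holds a.e.\ also holds quasi-everywhere (q.e.).

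We call $\T$ the set of functions $u\ge0$ such that $T_m(u)\in\Wl$ for all $m$ and $u=\sup_mT_m(u)$ is finite q.e. For such $u$ we set $Du=DT_m(u)$ on $\{u<m\}$. We call $\T_0$ the set of functions $\phi\ge0$ such that
\[
T_m(\phi)\in\Wo\quad\forall m>0,\qquad \int|DT_m(\phi)|^p=o(m)\quad\text{as }m\to\infty .
\]
This is a convex cone containing the nonnegative functions of $\Wo$. It is contained in $\T$, because
\begin{equation}\label{cap}
\operatorname{cap}_p(\{\phi\ge m\},\Omega)\le m^{-p}\int|DT_m(\phi)|^p .
\end{equation}

For $u,w\in\T$ we set
\[
Q(u,w)=(a(Du)-a(Dw))(Du-Dw),\qquad R(u,w)=|Du|+|Dw|+b .
\]
Both are symmetric in $(u,w)$. By \eqref{a} and Young's inequality there is $C_0=C_0(p,\alpha,\beta)$ such that
\begin{equation}\label{QR}
R(u,w)^p\le C_0\big(Q(u,w)+|Du|^p+b^p\big).
\end{equation}

\subsection{Some standard facts}

We use the following properties.

\begin{itemize}
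\item[(P1)] A nonnegative $\sigma\in\Wd$ belongs to $\M$, and $\langle\sigma,v\rangle=\int v\,d\sigma$ for all $v\in\Wo$ \cite{BB}.
\item[(P2)] Every $\sigma\in\M$ is carried by countably many compact sets $K_j$ with $\chi_{K_j}\sigma\in\Wd$ \cite{DM,Ha1}. Hence there is a Borel function $\rho:\Omega\to\,]0,1]$ such that $\rho\sigma$ is finite and belongs to $\Wd$.
\item[(P3)] If $v_n\rightharpoonup v$ in $\Wl$ and $\sigma\in\M$, a subsequence converges $\sigma$-a.e. Indeed $\zeta|v_n-v|\rightharpoonup0$ in $\Wo$ for $\zeta\in\mathcal D(\Omega)$, and one integrates against $\rho\sigma$.
\item[(P4)] If $y\in\Wl$, $|Dy|\in L^p(\Omega)$ and $0\le y\le\phi\in\Wo$, then $y\in\Wo$ \cite[Lemma 1.25]{HKM}.
\item[(P5)] Every nonnegative $\varphi\in\Wo$ is the limit, in $\Wo$ and q.e., of compactly supported $\varphi_j$ with $0\le\varphi_j\le\varphi$. One takes $\varphi_j=\min(\varphi,\zeta_j^+)$, where $\zeta_j\in\mathcal D(\Omega)$ tends to $\varphi$.
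\end{itemize}

\section{Definition of a solution to problem \eqref{P}}

\subsection{The space $\V(u)$ of test functions}

For $u\in\T$, let $\V(u)$ be the space of compactly supported $v\in\Wo\cap L^\infty(\Omega)$ which vanish on $\{u>m\}$ for some $m$. If $\sigma$ is a difference of two elements of $\M$, then $\A u\ge\sigma$ means that
\[
\int a(Du)Dv\ge\int v\,d\sigma\qquad\forall v\in\V(u),\ v\ge0 .
\]
We define $\A u\le\sigma$ and $\A u=\sigma$ in the same way.

When $u\in\Wl$, these relations are equivalent to the same relations in $\mathcal D'(\Omega)$. For one implication take $v=\zeta Z_m(u)$ and let $m\to\infty$; for the other, mollify $v$.

\subsection{Solutions and energy solutions}

\begin{definition}\label{d:sol}
A {\it supersolution} is a function $w\in\T$ with $F(x,w)\in L^1_{\rm loc}(\mu)$ and $\A w\ge F(x,w)\mu$. A {\it solution} to \eqref{P} is a function $u\in\T$ with $F(x,u)\in L^1_{\rm loc}(\mu)$, $\A u=F(x,u)\mu$ and
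\begin{equation}\label{BC}
G_k(u)\in\T_0\qquad\forall k>0 .
\end{equation}
It is an {\it energy solution} if moreover
\begin{equation}\label{BCe}
G_k(u)\in\Wo\qquad\forall k>0 .
\end{equation}
\end{definition}

Thus an energy solution is just a nonnegative distributional solution in $\Wl$ which satisfies \eqref{BCe}. In the setting of \cite{GMM}, energy solutions are exactly the solutions by transposition (Appendix~\ref{app}). The wider class \eqref{BC} is needed for $L^1$ data.

If \eqref{BC} holds, then \eqref{BCe} holds as soon as it holds for one $k$. Also, given \eqref{BC} and $k>0$, (P5) applied to $\frac2kT_{k/2}(G_{k/2}(u))$ gives compactly supported $\varphi_j\in\Wo$ with
\begin{equation}\label{cut}
0\le\varphi_j\le1,\qquad\varphi_j\to1\text{ q.e.\ on }\{u>k\},\qquad\int_{\{u>k\}}|D\varphi_j|^p\to0 .
\end{equation}

\subsection{The splitting condition}

We say that a measure $\sigma$ {\it has a potential} if $\sigma\in\M$ and $\A w\ge\sigma$ for some $w\in\T$. There is then a least such $w$, denoted by $W\sigma$, and $\A W\sigma=\sigma$ (Lemma~\ref{l:pot}). Every finite $\nu\in\M$ has a potential (Corollary~\ref{c:pert}). For a linear operator, $W\sigma$ is the Green potential.

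\begin{definition}\label{d:S}
The function $F$ satisfies (S) if, for every $k>0$, there exist a finite measure $\nu\in\M$ and Borel functions $f,g\ge0$ such that
\[
\begin{cases}
f\in L^1(\mu),\qquad g\mu\text{ has a potential and }W(g\mu)\le k,\\
F(x,s)\le f(x)+g(x)\quad\text{for $\mu$-a.e.\ $x$ and all }s\ge k+W\nu(x).
\end{cases}
\]
It satisfies (S$_e$) if, in addition, $\nu$ and $f\mu$ can be chosen in $\Wd$.
\end{definition}

Assumption \eqref{old} gives (S$_e$) with $\nu=0$, $g=0$ and $f=h/\Gamma(k)$. The same choice gives (S) if $h$ is only in $L^1(\mu)$.

\section{Statements of the existence, stability and uniqueness results}

In the assertions of Theorems~\ref{t:ex} and~\ref{t:st} which involve (S$_e$), we also assume that $\ell\mu\in\Wd$. When $F\ge0$ one takes $\ell=0$.

\begin{theorem}[Existence]\label{t:ex}
Assume \eqref{F1} and \eqref{F2}.
\begin{itemize}
\item[i)] If {\rm(S)} holds, problem \eqref{P} has a solution. If {\rm(S$_e$)} holds, all solutions are energy solutions.
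\item[ii)] Let $F$ be nonincreasing in $s$. Then \eqref{P} has a solution if and only if {\rm(S)} holds, and an energy solution if and only if {\rm(S$_e$)} holds.
\item[iii)] For general $F$, problem \eqref{P} has a solution if and only if, for every $k>0$, there are a supersolution $w$ and $\phi\in\T_0$ with $w\le k+\phi$. In that case there is a solution lying below all supersolutions.
\end{itemize}
\end{theorem}

\begin{theorem}[Stability]\label{t:st}
Let $F_n$ and $F$ satisfy \eqref{F1} with the same $\ell$. Assume that $\sup_nF_n$ satisfies \eqref{F2} and {\rm(S)}, and that for $\mu$-a.e.\ $x$
\begin{equation}\label{Fn}
F_n(x,s_n)\to F(x,s)\quad\text{whenever }s_n\to s\text{ in }[0,\infty[\,.
\end{equation}
Let $u_n$ be any solution for $F_n$. Then there is a solution $u$ for $F$ such that, along a subsequence, $u_n\to u$ a.e.\ and $\mu$-a.e., and
\begin{equation}\label{conv}
\varphi T_m(u_n)\to\varphi T_m(u),\qquad T_m(G_k(u_n))\to T_m(G_k(u))
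\end{equation}
strongly in $\Wo$, for all $k,m>0$ and $\varphi\in\Wo\cap L^\infty(\Omega)$.

If $\sup_nF_n$ satisfies {\rm(S$_e$)}, then $u_n$ and $u$ are energy solutions and $G_k(u_n)\to G_k(u)$ strongly in $\Wo$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{t:un}
Let $F:\Omega\times[0,\infty[\,\to[-\infty,+\infty]$ be any Borel function which is nonincreasing in $s$. Then \eqref{P} has at most one solution.
\end{theorem}

In the next statements $\Gamma$ is a continuous nondecreasing function on $[0,\infty[$ which is positive on $]0,\infty[$, and $0/0=0$.

\begin{corollary}[The optimal bounds]\label{c:h}
Let $h:\Omega\to[0,\infty[$ be any Borel function. For a given $\Gamma$, the following are equivalent:
\begin{itemize}
\item[a)] \eqref{P} has a solution for every Carath\'eodory $F$ with $0\le F\le h/\Gamma$;
\item[b)] \eqref{P} has a solution for $F=h/\Gamma$;
\item[c)] $h/\Gamma$ satisfies {\rm(S)}.
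\end{itemize}
When they hold, $h/\Gamma$ satisfies \eqref{F2}, so that Theorem~\ref{t:st} applies in this class. They hold for every $\Gamma$ if and only if, for every $c>0$, the measure $ch\mu$ has a potential $w$ and
\begin{equation}\label{hw}
\int_{\{w>k\}}h\,d\mu<\infty\qquad\forall k>0 .
\end{equation}
The same assertions hold for energy solutions, with {\rm(S$_e$)} in place of {\rm(S)} and $\int h\,(w-k)^+d\mu$ in place of the integral in \eqref{hw}.
\end{corollary}

If $a(x,t\xi)=t^{p-1}a(x,\xi)$ for $t>0$, it is enough to consider $c=1$, by scaling.

Let now $d(x)=\operatorname{dist}(x,\partial\Omega)$, and consider the condition
\begin{equation}\label{thick}
\exists\kappa>0,\qquad|B_r(x_0)\setminus\Omega|\ge\kappa r^N\qquad\forall x_0\in\partial\Omega,\ \forall r>0,
\end{equation}
which holds for instance in Lipschitz domains.

\begin{theorem}[Dini criterion]\label{t:dini}
Let $\mu=dx$ and $b=0$. Let $\Phi:\,]0,\infty[^2\to[0,\infty[$ be nonincreasing in each variable, and let $F$ be a Carath\'eodory function with $\Phi(d(x),s)\le F(x,s)\le C\Phi(d(x),s)$ for $s>0$. If \eqref{P} has a solution, then
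\begin{equation}\label{dini}
\int_0^1\big(t\,\Phi(t,k)\big)^{\frac1{p-1}}dt<\infty\qquad\forall k>0 .
\end{equation}
Conversely, if \eqref{thick} and \eqref{dini} hold, then \eqref{P} has an energy solution.
\end{theorem}

For example, let $\Phi(t,s)=H(t)/\Gamma(s)$ with $H(t)=t^{-p}|\log t|^{-q}$ for small $t$. Under \eqref{thick}, the problem is solvable if and only if $q>p-1$, whatever $\Gamma$ and $a$ are. For general data there is no criterion independent of the operator:

\begin{proposition}\label{p:op}
Let $\Omega$ be the unit disc of $\mathbb R^2$, $p=2$ and $\mu=dx$. There are a locally bounded $h\ge0$ and a bounded, symmetric, coercive matrix $A(x)$ with the following property. For every $\Gamma$, problem \eqref{P} with $F=h/\Gamma$ has an energy solution if $a(x,\xi)=\xi$, and has no solution if $a(x,\xi)=A(x)\xi$.
\end{proposition}

\begin{remark}\label{r:F2}
Theorem~\ref{t:ex} is false without \eqref{F2}. Consider $-u''=(1-u)^+|x|^{-3/2}$ in $]-1,1[$. Condition (S$_e$) holds with $\nu=4\delta_0$, $f=2^{3/2}$ and $g=0$. A solution would be of class $C^1$, and even by uniqueness, so $u'(0)=0$. Local integrability of the right-hand side forces $u(0)\ge1$. Then $z(x)=(1-u(x))^+/x$ is bounded near $0^+$ and satisfies $z(x)\le\int_0^xt^{-1/2}z(t)\,dt$. Gronwall's lemma gives $u\ge1$, which contradicts \eqref{BC}.
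\qed
\end{remark}

\section{A priori estimates}

In this section $C$ depends only on $p,\alpha,\beta$.

\subsection{Estimate of $\varphi DT_m(u)$}

\begin{lemma}\label{l:cacc}
Let $u\in\T$ satisfy $\A u\ge\sigma$, with $\sigma^-$ finite. Let $m>0$ and $0\le\varphi\in\Wo\cap L^\infty(\Omega)$. Then
\begin{equation}\label{trunc}
\A T_m(u)\ge\chi_{\{u<m\}}\sigma,
\end{equation}
\begin{multline}\label{ident}
\int\varphi^pa(DT_m(u))DT_m(u)+\int\varphi^p(m-u)^+d\sigma\\
\le p\int\varphi^{p-1}(m-u)^+a(DT_m(u))D\varphi,
\end{multline}
with equality in \eqref{ident} if $\A u=\sigma$, and
\begin{multline}\label{cacc}
\int\varphi^p|DT_m(u)|^p+\int\varphi^p(m-u)^+d\sigma^+\\
\le C\int_{\{D\varphi\ne0\}}(m|D\varphi|+\varphi b)^p+Cm\int\varphi^pd\sigma^- .
\end{multline}
\end{lemma}

\begin{proof}
For \eqref{trunc}, multiply a nonnegative test function by $T_\delta((m-u)^+)/\delta$, drop the nonpositive term coming from the gradient of this factor, and let $\delta\to0$.

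If $\varphi$ has compact support, the test function $\varphi^p(m-u)^+$ gives \eqref{ident}. The right-hand side is at most $p\beta m\int(\varphi|DT_m(u)|+\varphi b)^{p-1}|D\varphi|$, and Young's inequality gives \eqref{cacc}.

In general take $\varphi_j$ as in (P5). By \eqref{cacc} for $\varphi_j$ and Fatou's lemma, the left-hand side of \eqref{cacc} is finite for $\varphi$. By dominated convergence $\varphi_j^{p-1}a(DT_m(u))$ then converges strongly in $L^{p'}$, and every term of \eqref{ident} passes to the limit. Young's inequality again gives \eqref{cacc}.
\end{proof}

\subsection{Estimate of $G_k(u)$ from a pointwise bound}

\begin{lemma}\label{l:dom}
Let $u\in\T$ satisfy $u\le k+\phi$, with $k>0$ and $\phi\in\T_0$. Let $\lambda\in\M$ be finite. If $\A u\ge-\lambda$, then for all $t\ge k$ and $M=2^jt$, $j\ge1$,
\begin{equation}\label{dom}
\int_{\{3t<u<3M\}}|Du|^p\le C\int_{\{t<\phi<M\}}(|D\phi|+b)^p+C\int_{\{\phi>t\}}T_M(\phi)\,d\lambda .
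\end{equation}
Estimate \eqref{dom} implies $G_{3k}(u)\in\T_0$. It implies $G_{3k}(u)\in\Wo$ when $\phi\in\Wo$ and $\lambda\in\Wd$.
\end{lemma}

\begin{proof}
For $s\ge k$ the function $\varphi=T_s(G_s(\phi))/s$ equals $1$ on $\{u>3s\}$. So \eqref{cacc} with $m=6s$ gives
\[
\int_{\{3s<u<6s\}}|Du|^p\le C\int_{\{s<\phi<2s\}}(|D\phi|+b)^p+Cs\,\lambda(\{\phi>s\}).
\]
Summing over $s=t,2t,\dots,M/2$ gives \eqref{dom}. For $t=k$, the right-hand side of \eqref{dom} is $o(M)$, since $\phi$ is finite $\lambda$-a.e. It is bounded if $\phi\in\Wo$ and $\lambda\in\Wd$. As $T_m(G_{3k}(u))\le T_m(\phi)$, the last assertions follow from (P4).
\end{proof}

\subsection{Control of the right-hand side on $\{u>k\}$}

\begin{lemma}\label{l:mass}
Let $u\in\T$ satisfy \eqref{BC} and $\A u=\sigma$, with $\sigma^-$ finite. Then
\begin{equation}\label{mass}
\int T_t(G_k(u))\,d\sigma=\int_{\{k<u<k+t\}}a(Du)Du\qquad\forall k,t>0 .
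\end{equation}
Hence $\sigma^+(\{u\ge k\})<\infty$ for all $k>0$. If $\sigma\ge0$ and \eqref{BCe} holds, then $\int G_k(u)\,d\sigma<\infty$ for all $k>0$.
\end{lemma}

\begin{proof}
Use the test function $\varphi_jT_t(G_k(u))Z_m(u)$, with $\varphi_j$ as in \eqref{cut}. Let $j\to\infty$ and then $m\to\infty$. The test functions stay below their limits, so the integrals against $\sigma^+$ and $\sigma^-$ converge by Fatou's lemma. The term containing $D\varphi_j$ disappears by \eqref{cut}. The term containing $DZ_m(u)$ is bounded by $\frac tm\int_{\{m<u<2m\}}a(Du)Du$, which tends to $0$ by \eqref{BC}.
\end{proof}

\subsection{Local compactness}

\begin{lemma}\label{l:loc}
Let $u_n\in\T$ satisfy $\A u_n\ge-\lambda$, with $\lambda\in\M$ finite. Then a subsequence converges a.e.\ to some $u:\Omega\to[0,\infty]$, and for every $m>0$
\[
\begin{cases}
T_m(u_n)\rightharpoonup T_m(u)\text{ in }\Wl,\qquad DT_m(u_n)\to DT_m(u)\text{ in measure},\\
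a(DT_m(u_n))\rightharpoonup a(DT_m(u))\text{ in }L^{p'}_{\rm loc}(\Omega)^N .
\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{cacc}, $T_m(u_n)$ is bounded in $\Wl$. Rellich's theorem and a diagonal argument give $u$ and the first convergence. By \eqref{trunc}, the distributions $\A T_m(u_n)+\lambda$ are nonnegative. They are bounded in $\mathcal D'(\Omega)$, hence locally bounded as measures. By \cite[Theorem 2.1]{BM}, if $v_n\rightharpoonup v$ in $W^{1,p}$ and $\A v_n$ is locally bounded in the space of measures, then $Dv_n\to Dv$ in $L^q$ for $q<p$. This gives the second convergence, and the third follows.
\end{proof}

\section{Comparison Principle and proof of the Uniqueness Theorem~\ref{t:un}}

\begin{proposition}[Comparison Principle]\label{p:comp}
Let $u,w\in\T$ satisfy $\A u\le\sigma$ and $\A w\ge\tau$, and let $u$ satisfy \eqref{BC}. Assume that $\chi_{\{u>w\}}(\sigma-\tau)\le\lambda$, with $\lambda\in\M$ finite. Then
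\begin{equation}\label{comp}
\int_{\{0<u-w<t\}}Q(u,w)\le\int T_t((u-w)^+)\,d\lambda\qquad\forall t>0 .
\end{equation}
If $\lambda=0$, then $u\le w$.
\end{proposition}

\begin{proof}
Write $Q=Q(u,w)$ and $R=R(u,w)$. Fix $k>0$, take $\varphi_j$ as in \eqref{cut}, and set
\[
z=(u-w-k)^+,\qquad E=\{z>0\}\subset\{u>k\},\qquad\eta=\varphi_jZ_m(u).
\]
The functions $\eta^pz$ and $\eta T_t(z)$ vanish outside $\{w<u<2m\}$ and belong to $\V(u)\cap\V(w)$.

\step{First} We estimate $Dw$ on $E$. Testing both inequalities with $\eta^pz$ and subtracting, we get
\[
\int_E\eta^pQ\le2p\beta\int_E(\eta R)^{p-1}z|D\eta|+\int T_{2m}(u)\,d\lambda .
\]
Here $z|D\eta|\le(2m|D\varphi_j|+2|Du|)\chi_{\{k<u<2m\}}$. The integral $\int_E\eta^pR^p$ is finite because $\eta$ has compact support. By \eqref{QR} and Young's inequality,
\[
\int_E\eta^pR^p\le C\int_{\{k<u<2m\}}\big(|Du|^p+b^p+m^p|D\varphi_j|^p\big)+C\int T_{2m}(u)\,d\lambda .
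\]
Letting $j\to\infty$ and using \eqref{BC}, we obtain
\begin{equation}\label{Rm}
\int_{E\cap\{u<m\}}R^p=o(m)\qquad\text{as }m\to\infty .
\end{equation}

\step{Second} The test function $\eta T_t(z)$ gives
\[
\int_{\{0<z<t\}}\eta\,Q\le2\beta t\int_{E\cap\{u<2m\}}R^{p-1}\Big(|D\varphi_j|+\frac Rm\Big)+\int T_t(z)\,d\lambda .
\]
By \eqref{cut} and \eqref{Rm}, the first term on the right tends to $0$ when $j\to\infty$ and then $m\to\infty$. Letting finally $k\to0$, we get \eqref{comp} from Fatou's lemma.

\step{Third} If $\lambda=0$, strict monotonicity gives $Du=Dw$ a.e.\ on $\{u>w\}$. Thus $y_m=T_1(z)Z_m(u)\in\Wl$ satisfies
\[
0\le y_m\le T_1(G_k(u)),\qquad\int|Dy_m|^p\le m^{-p}\int_{\{m<u<2m\}}|Du|^p\to0 .
\]
By (P4) and Poincar\'e's inequality, $y_m\to0$ in $L^p(\Omega)$, so $z=0$. Since $k$ is arbitrary, $u\le w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:un}]
If $u$ and $w$ are solutions, then $F(x,u)\le F(x,w)$ on $\{u>w\}$. Hence $u\le w$, and by symmetry $u=w$.
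\end{proof}

\section{Potentials}

\subsection{Construction of $W\sigma$}

For $\sigma\in\M$ take $\rho$ as in (P2), and let $w_n\in\Wo$ solve $\A w_n=\min(1,n\rho)\sigma$. By comparison, $0\le w_n\le w_{n+1}$. We call $w_n$ the {\it approximate potentials} of $\sigma$.

\begin{lemma}\label{l:pot}
Let $w=\lim w_n$. Then $\sigma$ has a potential if and only if $w$ is finite q.e. In that case $w$ is the least $y\in\T$ with $\A y\ge\sigma$, and $\A w=\sigma$. Moreover $G_k(w)\in\T_0$ if $\sigma(\{w>k\})<\infty$, and $G_k(w)\in\Wo$ if $\int G_k(w)\,d\sigma<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:loc}, $T_m(w)\in\Wl$ for all $m$. If $y\in\T$ and $\A y\ge\sigma$, Proposition~\ref{p:comp} gives $w_n\le y$, so $w\le y$.

Assume that $w$ is finite q.e., and let $v\in\V(w)$ vanish on $\{w>m\}$. Since $w_n\le w$,
\[
\int a(DT_{m+1}(w_n))Dv=\int v\min(1,n\rho)\,d\sigma,
\]
and Lemma~\ref{l:loc} gives $\A w=\sigma$. The last assertions follow by letting $n\to\infty$ in $\alpha\int|DT_m(G_k(w_n))|^p\le\int T_m(G_k(w))\,d\sigma$.
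\end{proof}

By minimality, $W\sigma$ is nondecreasing with respect to $\sigma$.

\subsection{Perturbation by a finite measure}

Set $\Lambda=1+\beta C_0/\alpha$, with $C_0$ as in \eqref{QR}.

\begin{proposition}\label{p:pert}
Let $\tau,\lambda\in\M$, with $\lambda$ finite. Let $w\in\T$ satisfy $w\le k$ and $\A w\ge\tau-\lambda$. Then $\tau$ has a potential and
\[
\phi=(W\tau-\Lambda w)^+\in\T_0 .
\]
If $\lambda\in\Wd$, then $\phi\in\Wo$.
\end{proposition}

\begin{proof}
Let $v=v_n$ be an approximate potential of $\tau$, and write $Q=Q(v,w)$, $R=R(v,w)$. For $0<\varepsilon<1$ and $m>0$ set
\[
y=(v-\Lambda w-\varepsilon)^+,\quad E=\{0<y<m\},\quad I=\int T_{m+\Lambda k+1}(v)\,d\lambda+\int b^p .
\]

\step{First} By \eqref{cacc} with $\varphi=T_\varepsilon(v)/\varepsilon$, we have $|Dw|\in L^p(\{v>\varepsilon\})$. Hence $y\in\Wo$ by (P4). On $E$ we have $0<v-w<m+\Lambda k+1$, so \eqref{comp} gives
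\begin{equation}\label{QI}
\int_E(Q+b^p)\le I .
\end{equation}

\step{Second} Without strong monotonicity, \eqref{QI} does not control $Dv-Dw$. We use the inequality $\A w\ge-\lambda$ instead. Test it with $\varphi_jT_m(y)$, where $\varphi_j$ satisfies \eqref{cut} on $\{v>\varepsilon\}$. As $j\to\infty$ we obtain
\[
\int_Ea(Dw)(Dv-\Lambda Dw)\ge-\int T_m(y)\,d\lambda\ge-I .
\]
Together with \eqref{a}, \eqref{QR} and \eqref{QI}, this yields
\[
\Lambda\alpha\int_E|Dw|^p\le\beta\int_ER^p+I\le\beta C_0\int_E|Dw|^p+(\beta C_0+1)I .
\]
By the choice of $\Lambda$ we get $\int_E|Dw|^p\le CI$, with $C=C(p,\alpha,\beta)$. Using \eqref{QR} and \eqref{QI} once more,
\begin{equation}\label{yI}
\int|DT_m(y)|^p\le\Lambda^p\int_ER^p\le CI .
\end{equation}

\step{Third} Let $\varepsilon\to0$ and $n\to\infty$. With $V=\lim v_n$ and $\phi=(V-\Lambda w)^+$, we get $T_m(\phi)\in\Wo$ and
\[
\int|DT_m(\phi)|^p\le C\int T_{m+\Lambda k+1}(V)\,d\lambda+C\int b^p .
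\]
The right-hand side is $O(m)$, so $\phi$ and $V$ are finite q.e.\ by \eqref{cap}. Therefore $V=W\tau$, and the right-hand side is in fact $o(m)$. Thus $\phi\in\T_0$.

If $\lambda\in\Wd$, let $m\to\infty$ in \eqref{yI} and use $v\le y+\Lambda k+1$. This gives $\|Dy\|_p^p\le C'(1+\|Dy\|_p)$, with $C'$ independent of $n$ and $\varepsilon$. Hence $\phi\in\Wo$.
\end{proof}

Taking $w=W\sigma$, $\tau=\sigma+\nu$ and $\lambda=\nu$, and then $\sigma=0$, we obtain:

\begin{corollary}\label{c:pert}
If $W\sigma\le k$ and $\nu\in\M$ is finite, then $\sigma+\nu$ has a potential and $W(\sigma+\nu)\le\Lambda k+\phi$ with $\phi\in\T_0$. If $\nu\in\Wd$, one can take $\phi\in\Wo$. Moreover $W\nu\in\T_0$.
\end{corollary}

\subsection{Splitting of the right-hand side of a solution}

\begin{proposition}\label{p:split}
Let $u\in\T$ satisfy \eqref{BC} and $\A u=\sigma$, with $\sigma^-$ finite. For every $k>0$ there is a Borel set $E$ such that
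\[
\nu=\chi_E\sigma^+\text{ is finite},\qquad W(\chi_{\Omega\setminus E}\,\sigma^+)\le k,\qquad u\le k+W\nu .
\]
If $u$ satisfies \eqref{BCe} and $\sigma^-\in\Wd$, then moreover $\nu\in\Wd$.
\end{proposition}

\begin{proof}
\step{First} Assume $\sigma\ge0$ and take $E=\{u>k\}$. Then $\nu$ is finite by Lemma~\ref{l:mass}. Since $\sigma=\nu$ on $\{u>k+W\nu\}$, Proposition~\ref{p:comp} gives $u\le k+W\nu$.

The approximate potentials $w_n$ of $\chi_{\Omega\setminus E}\,\sigma$ satisfy $w_n\le u$. Hence $\alpha\int|DG_k(w_n)|^p\le\int_{\Omega\setminus E}G_k(u)\,d\sigma=0$, that is, $w_n\le k$.

If \eqref{BCe} holds, the approximate potentials $v_n\le u$ of $\nu$ satisfy
\[
\alpha\int|Dv_n|^p\le\int u\,d\nu\le2\int G_{k/2}(u)\,d\sigma<\infty .
\]
So $\A v_n$ is bounded in $\Wd$, and $\nu\in\Wd$.

\step{Second} Let $\sigma$ be general. For every $t>0$ the measure $\lambda=\sigma^-+\chi_{\{u\ge t\}}\sigma^+$ is finite, and $\A T_t(u)\ge\sigma^+-\lambda$ by \eqref{trunc}. By Proposition~\ref{p:pert}, $U=W\sigma^+$ exists and $U\le\Lambda t+\phi_t$ with $\phi_t\in\T_0$. Since $t$ is arbitrary, $U$ satisfies \eqref{BC} by Lemma~\ref{l:dom}. Also $u\le U$ by comparison. The first step, applied to $U$, gives $E$.

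\step{Third} It remains to check that $U$ satisfies \eqref{BCe} when $u$ does and $\sigma^-\in\Wd$. Estimate \eqref{cacc} with $m=1$ and $\varphi=2T_{1/2}(G_{1/2}(U))$, together with $G_1(u)\in\Wo$, gives $|Du|\in L^p(\{U>1\})$.

Let $v_n$ be the approximate potentials of $\sigma^+$, and $z_n=(v_n-1-G_1(u))^+\in\Wo$. On $\{z_n>0\}$ we have $v_n>u$ and $U>1$. By \eqref{QR}, and by \eqref{comp} with $\lambda=\sigma^-$ and $t\to\infty$,
\[
\int|Dz_n|^p\le C+C\int_{\{v_n>u\}}Q(v_n,u)\le C+C\int(z_n+1+G_1(u))\,d\sigma^-,
\]
with $C$ independent of $n$. So $z_n$ is bounded in $\Wo$, and $U\le1+\phi$ for some nonnegative $\phi\in\Wo$. Lemma~\ref{l:dom} gives $G_3(U)\in\Wo$, and \eqref{BCe} follows.
\end{proof}

\section{Proofs of the Stability Theorem~\ref{t:st} and of the Existence Theorem~\ref{t:ex}}

\subsection{Passage to the limit under a pointwise bound}

\begin{proposition}\label{p:lim}
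Let $F_n$, $F$ and $u_n$ be as in Theorem~\ref{t:st}, with {\rm(S)} replaced by the following assumption: for every $k>0$ there is $\phi_k\in\T_0$ such that $u_n\le k+\phi_k$ for all large $n$. Then a subsequence converges a.e., $\mu$-a.e.\ and in the sense of \eqref{conv} to a solution $u$ for $F$.
\end{proposition}

\begin{proof}
Set $f_n=F_n(x,u_n)$. We have $\A u_n\ge-\ell\mu$.

\step{First} By Lemma~\ref{l:loc} and (P3), a subsequence converges a.e.\ and $\mu$-a.e.\ to some $u$. Since $u\le k+\phi_k$, we have $u\in\T$. Estimate \eqref{dom} holds for $u_n$ with $\phi=\phi_k$ and $\lambda=\ell\mu$, and it passes to $u$ by lower semicontinuity. Hence $u$ satisfies \eqref{BC}.

By \eqref{Fn}, $f_n\to f_\infty:=F(x,u)$ $\mu$-a.e. By dominated convergence, $f_n^-\to f_\infty^-$ in $L^1(\mu)$. Identity \eqref{mass} with $k=t=3$, and \eqref{dom} with $t=1$ and $M=2$, bound $\int_{\{u_n\ge6\}}f_n^+d\mu$. Estimate \eqref{cacc} with $m=7$ bounds $\int_{K\cap\{u_n\le6\}}f_n^+d\mu$ for each compact $K\subset\Omega$. By Fatou's lemma, $f_\infty\in L^1_{\rm loc}(\mu)$.

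\step{Second} Let $0\le v\in\V(u)$ and set $\bar v=vZ_j(\phi_1+\theta)$. Where $\bar v\ne0$, the functions $\theta$, $u$ and $u_n$ (for large $n$) are at most $2j+1$. Therefore $\bar v\in\V(u_n)$, and by Lemma~\ref{l:loc}
\[
\int f_n\bar v\,d\mu=\int a(Du_n)D\bar v\to\int a(Du)D\bar v .
\]
For $\delta>0$, assumption \eqref{F2} and dominated convergence give
\[
\int f_n^+(1-Z_\delta(u_n))\bar v\,d\mu\to\int f_\infty^+(1-Z_\delta(u))\bar v\,d\mu .
\]
For the remaining part we follow \cite{GMM} and test with $Z_\delta(u_n)\bar v$. As $Z_\delta$ is nonincreasing, we get $\int f_nZ_\delta(u_n)\bar v\,d\mu\le\int Z_\delta(u_n)a(Du_n)D\bar v$. Hence
\[
\limsup_n\int f_n^+Z_\delta(u_n)\bar v\,d\mu\le\omega(\delta):=\int Z_\delta(u)a(Du)D\bar v+\int f_\infty^-Z_\delta(u)\bar v\,d\mu .
\]
By Fatou's lemma, also $\int f_\infty^+Z_\delta(u)\bar v\,d\mu\le\omega(\delta)$. On $\{u=0\}$ we have $a(Du)=0$ a.e.\ and $f_\infty^-=0$, so $\omega(\delta)\to0$ as $\delta\to0$. It follows that
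\[
\int a(Du)D\bar v=\int f_\infty\bar v\,d\mu .
\]
Since $\phi_1+\theta\in\T_0$, we have $\bar v\to v$ in $\Wo$ and q.e.\ as $j\to\infty$, with $0\le\bar v\le v$. Thus $\A u=f_\infty\mu$, and $u$ is a solution.

\step{Third} Let $0\le\varphi\in\Wo\cap L^\infty(\Omega)$. The equality case of \eqref{ident} reads
\begin{multline*}
\int\varphi^pa(DT_m(u_n))DT_m(u_n)+\int\varphi^p(m-u_n)^+f_n^+d\mu\\
=p\int\varphi^{p-1}(m-u_n)^+a(DT_m(u_n))D\varphi+\int\varphi^p(m-u_n)^+f_n^-d\mu,
\end{multline*}
and the same identity holds for $u$ and $f_\infty$. By \eqref{cacc}, the factor of $D\varphi$ is bounded in $L^{p'}(\Omega)^N$. It converges in measure, hence weakly. So the right-hand side converges to its counterpart for $u$. Both terms on the left are lower semicontinuous by Fatou's lemma, so each of them converges.

The first integrand is nonnegative and converges in measure, hence it converges in $L^1(\Omega)$. By coercivity and Vitali's theorem,
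\[
\varphi DT_m(u_n)\to\varphi DT_m(u)\quad\text{strongly in }L^p(\Omega)^N .
\]
With (P4) this gives the first convergence in \eqref{conv}; for general $\varphi$ write $\varphi=\varphi^+-\varphi^-$. For the second one, take $\varphi=\frac2kT_{k/2}(\phi_{k/2})$, which equals $1$ on $\{u_n>k\}\cup\{u>k\}$ for large $n$, and use $T_m\circ G_k=T_{m+k}-T_k$.
\end{proof}

\subsection{Proof of the Stability Theorem~\ref{t:st}}

Fix $k>0$, and let $\nu,f,g$ be given by (S) for $\sup_nF_n$. By Corollary~\ref{c:pert},
\[
w=k+W(\nu+f\mu+g\mu)\le(1+\Lambda)k+\phi,\qquad\phi\in\T_0 .
\]
Since $w\ge k+W\nu$, we have $F_n(x,u_n)\le f+g$ on $\{u_n>w\}$. Proposition~\ref{p:comp} gives $u_n\le w$ for all $n$. As $k$ is arbitrary, Proposition~\ref{p:lim} applies.

Under (S$_e$) we have $\phi\in\Wo$. By Lemma~\ref{l:dom}, $u_n$ and $u$ are energy solutions. Letting $M\to\infty$ in \eqref{dom}, we see that $\sup_n\int_{\{u_n>3t\}}|Du_n|^p\to0$ as $t\to\infty$. Together with \eqref{conv}, this gives the strong convergence of $G_k(u_n)$.
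\qed

\subsection{Proof of the Existence Theorem~\ref{t:ex}}

Let $\rho$ be associated with $\mu$ by (P2).

\smallskip\noindent{\bf Proof of i).} Set $F_n=\max(-n\rho,\min(F,n\rho))$, and $Bv=F_n(x,v^+)\mu$ for $v\in\Wo$. The operator $B$ has bounded range in $\Wd$. If $v_i\rightharpoonup v$ in $\Wo$, then $\int|v_i-v|\rho\,d\mu\to0$. Hence $\langle Bv_i,v_i-v\rangle\to0$, and $Bv_i\rightharpoonup Bv$ by dominated convergence. So $\A-B$ is bounded, pseudomonotone and coercive, and is therefore onto \cite[Chapitre 2, Th\'eor\`eme 2.7]{Li}.

Let $\A u_n=Bu_n$. Testing with $u_n^-$ and using $F_n(x,0)\ge0$ gives $u_n\ge0$. Thus $u_n$ is a solution for $F_n$. Since $-\ell\le F_n\le F^+$ and \eqref{Fn} holds, Theorem~\ref{t:st} provides a solution for $F$. The assertion on (S$_e$) follows from Theorem~\ref{t:st} applied to a constant sequence.

\smallskip\noindent{\bf Proof of ii).} Only the necessity remains, and it does not use \eqref{F2}. Let $u$ be a solution and $k>0$. Let $E$ and $\nu$ be given by Proposition~\ref{p:split} for $\sigma=F(x,u)\mu$, and set
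\[
f=\chi_EF^+(x,u),\qquad g=\chi_{\Omega\setminus E}\,F^+(x,u).
\]
Then $f\mu=\nu$ is finite and $W(g\mu)\le k$. If $s\ge k+W\nu(x)$, then $s\ge u(x)$, so $F(x,s)\le F(x,u(x))\le f(x)+g(x)$. This is (S). If $u$ is an energy solution, then $\nu\in\Wd$, and (S$_e$) holds.

\smallskip\noindent{\bf Proof of iii).} The condition is necessary, since a solution satisfies $u\le k+G_k(u)$.

Conversely, assume the condition. The essential infimum of a family of functions is attained along a countable subfamily. So we can choose supersolutions $w_j$ whose infimum lies a.e.\ below every supersolution, and which include those given by the condition for $k=1,1/2,1/3,\dots$ We use a truncation of the kind usual in the method of supersolutions:
\[
F_n=\min(F,n\rho),\qquad\widetilde F_n(x,s)=\min_{j\le n}F_n\big(x,\min(s,w_j(x))\big).
\]
The function $\widetilde F_n$ satisfies \eqref{F1}, \eqref{F2}, and (S) with $f=n\rho$, $g=0$, $\nu=0$. By i) there is a solution $u_n$ for $\widetilde F_n$.

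For $j\le n$ we have $\widetilde F_n(x,u_n)\le F(x,w_j)$ on $\{u_n>w_j\}$, so $u_n\le w_j$ by Proposition~\ref{p:comp}. Consequently $\widetilde F_n(x,u_n)=F_n(x,u_n)$, and $u_n$ is a solution for $F_n$. Proposition~\ref{p:lim} gives a solution $u$ for $F$, and $u\le w_j$ for every $j$.
\qed

\section{Proofs of the explicit criteria}

\subsection{Proof of Corollary~\ref{c:h}}

Clearly a) implies b). The proof of Theorem~\ref{t:ex}~ii) shows that b) implies c). Assume c), and take $\nu,f,g$ for $k=1$. Then $\theta=W\nu\in\T_0$ and
\[
\chi_{\{\theta\le m\}}h\le\Gamma(1+m)(f+g)\in L^1_{\rm loc}(\mu).
\]
So every $F$ as in a) satisfies \eqref{F2} and (S), and a) follows from Theorem~\ref{t:ex}~i).

Suppose that a) holds for every $\Gamma$. The choice $\Gamma(s)=s/(c+cs)$ shows that there is a solution $u$ for $F=ch$. Then $w=W(ch\mu)\le u$, and Lemma~\ref{l:mass} gives \eqref{hw}.

Conversely, assume \eqref{hw}, fix $\Gamma$ and $k$, and let $c=1/\Gamma(k)$. By Lemma~\ref{l:pot}, $w$ satisfies \eqref{BC}. Proposition~\ref{p:split} gives $ch=f+g$ with $f\in L^1(\mu)$ and $W(g\mu)\le k$. This is (S) with $\nu=0$.

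For energy solutions the proof is the same, using the energy assertions of the results quoted.
\qed

\subsection{Proof of Theorem~\ref{t:dini}}

Here $b=0$, suprema and infima are essential ones, and $a$ is extended by $\alpha|\xi|^{p-2}\xi$ outside $\Omega$. We use the weak Harnack inequality \cite{Tr}. It provides $s_0>0$ and $C$, depending only on $N,p,\alpha,\beta$, such that every bounded $y\ge0$ in $W^{1,p}(B_{4r})$ with $\A y\ge-L$, where $L\ge0$ is a constant, satisfies
\begin{equation}\label{WH}
\Big(\frac1{|B_{2r}|}\int_{B_{2r}}y^{s_0}\Big)^{1/s_0}\le C\Big(\inf_{B_r}y+(r^pL)^{\frac1{p-1}}\Big).
\end{equation}

\begin{lemma}\label{l:dini}
Assume \eqref{thick}. If $H:\,]0,\infty[\,\to[0,\infty[$ is nonincreasing and $J=\int_0^\infty(tH(t))^{1/(p-1)}dt$ is finite, then $W(H(d)\,dx)\le CJ$, with $C=C(N,p,\alpha,\beta,\kappa)$.
\end{lemma}

\begin{proof}
Let $0\le z\in\Wo\cap L^\infty(\Omega)$, extended by zero, satisfy $\A z\le L$ in $\mathbb R^N$. On a ball $B_{4r}$ centred on $\partial\Omega$, apply \eqref{WH} to $\sup_{B_{4r}}z-z$ and to the field $-a(x,-\xi)$. By \eqref{thick},
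\[
\sup_{B_r}z\le(1-c)\sup_{B_{4r}}z+(r^pL)^{\frac1{p-1}},\qquad c>0 .
\]
Iterating finitely many times and varying the centre, we find $q\in\,]0,1[$ such that
\begin{equation}\label{decay}
\sup_{\{d<qr\}}z\le\frac14\sup_{\{d<r\}}z+C(r^pL)^{\frac1{p-1}}\qquad\forall r>0 .
\end{equation}

Let $w$ be an approximate potential of $H(d)\,dx$, built with $\rho=1/(1+H(d))$. Then $\A w$ is a bounded function, and so $w$ is bounded. For $M\ge0$, the function $z=(w-M)^+$ satisfies $\A z\le\chi_{\{w>M\}}\A w$ in $\mathbb R^N$. To see this, test with $\zeta T_\delta(z)/\delta$, where $0\le\zeta\in\mathcal D(\mathbb R^N)$, and let $\delta\to0$.

Set $M_j=\sup_{\{d<q^j\}}w$ for $j\in\mathbb Z$. By \eqref{decay} with $z=w$, we have $M_j\to0$ as $j\to+\infty$. Next apply \eqref{decay} with $z=(w-M_{j+1})^+$, $L=H(q^{j+1})$ and $r=q^{j-1}$. Since $H$ is nonincreasing,
\[
M_j-M_{j+1}\le\frac14(M_{j-1}-M_{j+1})+C\int_{q^{j+2}}^{q^{j+1}}(tH(t))^{\frac1{p-1}}dt .
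\]
Summing over $j\in\mathbb Z$ gives $\|w\|_\infty\le\frac12\|w\|_\infty+CJ$, which proves the lemma.
\end{proof}

\noindent{\bf Sufficiency.} Assumption \eqref{F2} holds with $\theta=0$. Given $k>0$, set
\[
f=C\Phi(d,k)\chi_{\{d\ge r\}},\qquad g=C\Phi(d,k)\chi_{\{d<r\}} .
\]
The function $f$ is bounded. By Lemma~\ref{l:dini} and \eqref{dini}, $W(g\,dx)\le k$ for small $r$. So (S$_e$) holds with $\nu=0$, and Theorem~\ref{t:ex} applies.

\smallskip\noindent{\bf Necessity.} Let $u$ be a solution and $k>0$. Set
\[
H=\Phi(\cdot,k),\quad y=T_k(u),\quad\mathfrak m(t)=\inf_{\{d>t\}}y,\quad e(t)=(t^pH(10t))^{\frac1{p-1}} .
\]
By \eqref{trunc}, $\A y\ge0$. Since $\Wo$ contains no positive constant, \eqref{BC} gives $\inf_\Omega u=0$. Hence $\mathfrak m(t)\le k/2$ for small $t$. Fix such a $t$.

Consider balls centred at a point where $5t<d<6t$, so that $t<d<10t$ on $B_{4t}$. Let $\iota=\inf_{B_t}(y-\mathfrak m(t))$. By \eqref{WH} and Chebyshev's inequality there is $C_1$ such that, for every $L>C_1\iota$, we have $y-\mathfrak m(t)\le L$ on at least half of $B_{2t}$. If also $L\le k/4$, then on that set $u=y<k$ and $F(x,u)\ge H(10t)$.

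For such $L$, apply \eqref{cacc} in $B_{4t}$ to $u-\mathfrak m(t)$, with $m=2L$ and a standard cut-off function equal to $1$ on $B_{2t}$. We get $LH(10t)t^N\le CL^pt^{N-p}$, that is, $L\ge c\,e(t)$. It follows that $\iota\ge c\min(k,e(t))$, with a new constant $c>0$.

Thus $y\ge M:=\mathfrak m(t)+c\min(k,e(t))$ on $\{5t<d<6t\}$. The test function $(M-y)^+\chi_{\{d>5t\}}$ then shows that $y\ge M$ on $\{d>5t\}$. Hence
\[
\mathfrak m(5t)-\mathfrak m(t)\ge c\min(k,e(t)).
\]
Summing over $t=5^{-j}$, $j$ large, gives $\sum_je(5^{-j})<\infty$. Since $\int_{10t}^{50t}(sH(s))^{1/(p-1)}ds\le Ce(t)$, condition \eqref{dini} follows.
\qed

\subsection{Proof of Proposition~\ref{p:op}}

As in \cite{CFK}, we transport the Laplacian by a singular quasiconformal map.

\step{First} By \cite{BA} there is a quasiconformal self-map $\Psi$ of the disc whose boundary values are not absolutely continuous. Hence some compact $K\subset\partial\Omega$ has zero length, while $\Psi(K)$ has length $|\Psi(K)|>0$. We may assume $\Psi(0)=0$. By reflection, $\Psi$ is a quasiconformal map of the plane, and so it is quasisymmetric \cite[Chapter 3]{AIM}.

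Set $A=(\det D\Psi)\,(D\Psi)^{-1}\,{}^t(D\Psi)^{-1}$. This matrix is bounded, symmetric and coercive. By a change of variables its Green function is $\mathcal G(\Psi(x),\Psi(y))$, where $\mathcal G$ is the Green function of the Laplacian in the disc. Recall that $\mathcal G(x,y)\ge c\,d(x)d(y)$.

For $n\ge2$, consider the closed dyadic arcs $I$ of length $2\pi2^{-n}$ which meet $K$. Let $h_n$ be equal to $4^n$ on the boxes
\[
S_I=\{r\zeta:\ \zeta\in I,\ 2^{-n}<1-r<2^{1-n}\},
\]
and to $0$ elsewhere. For $y\in S_I$, $\zeta\in I$ and $\xi\in\partial\Omega$ we have $|y-\zeta|\le C|y-\xi|$. By quasisymmetry, $|\Psi(I)|\le C\,d(\Psi(y))$. Therefore
\begin{equation}\label{hn}
\int h_n(y)\,d(y)\,dy\le C\sum_I|I|\to0,\qquad\int h_n(y)\,d(\Psi(y))\,dy\ge c|\Psi(K)| .
\end{equation}

\step{Second} Let $P_n$ be the potential of $h_n$ for the Laplacian. It is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. By Lemma~\ref{l:dini}, $P_n\le C$. By \eqref{hn}, $P_n\to0$ locally uniformly, since $\mathcal G(x,y)\le C\,d(y)$ for $x$ in a compact set and $y$ near $\partial\Omega$. So we can choose $n_1<n_2<\cdots$ such that the compact sets $\{P_{n_j}\ge2^{-j}\}$ are disjoint. Define
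\[
h=\sum_{j\ge1}\frac{h_{n_j}}j\le\frac4{d^2}.
\]
The partial sums are bounded, and the potential of $\sum_{j\ge i}h_{n_j}/j$ is at most $C/i+2^{1-i}$. Hence, for the Laplacian, $h/\Gamma$ satisfies (S$_e$) for every $\Gamma$.

\step{Third} Suppose that $u$ is a solution for the matrix $A$. On $\{u\le1\}$ we have $h\le\Gamma(1)F(x,u)$. So $h\chi_{\{u\le1\}}$ has a potential for $A$, and the lower bound on $\mathcal G$ gives $\int_{\{u\le1\}}h(y)\,d(\Psi(y))\,dy<\infty$. Hardy's inequality for $T_{1/2}(G_{1/2}(u))\in H^1_0(\Omega)$ gives $\int_{\{u>1\}}h<\infty$. Thus $\int h(y)\,d(\Psi(y))\,dy<\infty$. This contradicts \eqref{hn}, because $\sum1/j=\infty$.
\qed

\appendix
\section{Energy solutions and solutions by transposition}\label{app}

\begin{proposition}
Let $p=2$, $a(x,\xi)=A(x)\xi$, $\mu=dx$ and $F\ge0$. Then $u$ is an energy solution if and only if it satisfies the requirements of \cite[Definition 3.6]{GMM}.
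\end{proposition}

\begin{proof}
That definition asks for $0\le u\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$, for \eqref{BCe}, and for $\varphi T_k(u)\in H^1_0(\Omega)$ whenever $\varphi\in H^1_0(\Omega)\cap L^\infty(\Omega)$. It also asks that
\begin{equation}\label{transp}
\int{}^t\!A\,Dv\,DG_k(u)+\sum_i\int\hat g_i\,D(\hat\varphi_iT_k(u))+\int\hat f\,T_k(u)=\int F(x,u)\,v
\end{equation}
for all $k>0$ and all nonnegative $v\in H^1_0\cap L^\infty$ such that $-\operatorname{div}{}^t\!A\,Dv$ is a finite sum $\sum_i\hat\varphi_i(-\operatorname{div}\hat g_i)+\hat f$, with $\hat\varphi_i\in H^1_0\cap L^\infty$, $\hat g_i\in(L^2)^N$ and $\hat f\in L^1$. Taking $v\in\mathcal D(\Omega)$ shows that such a $u$ is a distributional solution \cite[Proposition 3.8]{GMM}, hence an energy solution.

Conversely, let $u$ be an energy solution and $\sigma=F(x,u)\,dx$. The regularity requirements follow from \eqref{BCe}, \eqref{cacc} and (P4). By Proposition~\ref{p:comp} and Lemma~\ref{l:pot}, $u=W\sigma$, so the approximate potentials $w_n$ increase to $u$.

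Since $w_n\in H^1_0(\Omega)$, identity \eqref{transp} holds for $w_n$ with right-hand side $\int v\min(1,n\rho)\,d\sigma$; see \cite[Remark 3.4]{GMM}. By \eqref{cacc}, $\hat\varphi_iT_k(w_n)$ is bounded in $H^1_0(\Omega)$. So is $G_k(w_n)$, because $\alpha\int|DG_k(w_n)|^2\le\int G_k(u)\,d\sigma<\infty$ by Lemma~\ref{l:mass}. Weak convergence on the left and monotone convergence on the right give \eqref{transp} for $u$.
\end{proof}

\end{document}
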